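\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\title[The inverse problem in two or more dependent variables]
{The inverse problem of the calculus of variations for systems in two or more dependent variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that every determined polynomial system of partial differential equations in $m\ge2$ dependent variables has exactly the same smooth real solutions as the Euler--Lagrange equations of a polynomial Lagrangian in the same variables. The order and the number of independent variables are arbitrary. The result is global, and it requires no auxiliary fields and no regularity assumption. It extends to systems whose solutions contain $d$ arbitrary functions of all the independent variables, provided $m\ge 2d+2$, and a version with prescribed bounds on the solutions holds for all $C^\infty$ systems in Kovalevskaya form. An explicit Lagrangian in the velocity and pressure is given for the Navier--Stokes equations. These Lagrangians are degenerate, and in general they have to be: for analytic equations and Lagrangians with non-degenerate symbols, and always when $m=1$, equality of the solution sets is shown to force a classical variational multiplier.
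\end{abstract}
\maketitle

\section{Introduction}

This paper concerns systems of differential equations
\begin{equation}\label{sys}
F_j(x^i,u^\alpha,u^\alpha_I)=0,\qquad j=1,\dots,l,
\end{equation}
in $n\ge1$ independent variables $x^i$ and $m$ dependent variables $u^\alpha$. Here $I$ is a multi-index, and a \emph{solution} is a real $C^\infty$ solution on an open subset of $\R^n$. A \emph{Lagrangian} is a function $L$ of $x$, $u$ and finitely many derivatives of $u$. Its \emph{extremals} are the solutions of
\[
E_\alpha(L)=\sum_I(-1)^{|I|}D_I\frac{\partial L}{\partial u^\alpha_I}=0,\qquad \alpha=1,\dots,m,
\]
where $D_I$ denotes total differentiation. We say that $L$ \emph{represents} \eqref{sys} if, on every open set, the extremals of $L$ are precisely the solutions of \eqref{sys}. In its broadest form, the inverse problem of the calculus of variations asks which systems are represented by a Lagrangian.

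The question is usually approached through the \emph{multiplier problem}, in which one requires $E(L)=MF$ for an invertible matrix $M$; see the survey \cite{And}. Douglas \cite{Dou} solved the multiplier problem for two second-order ordinary differential equations, and later work on ordinary equations includes \cite{AT,Fels,DP}. For partial differential equations, Anderson and Duchamp \cite{AD} treated scalar quasilinear equations of second order, and Henneaux \cite{Hen} treated a class of field equations. Our starting point is the paper of Biesecker \cite{Bie}, who reduced the multiplier problem for the systems $u^\alpha_{xy}=f^\alpha(x,y,u,u_x,u_y)$ to linear algebra. In all of these settings a system with a multiplier is exceptional. The Navier--Stokes equations are a well-known case in which the classical search for a Lagrangian fails, as was found by Millikan \cite{Mil} and Finlayson \cite{Fin}.

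There are also general constructions, each of which gives up part of the question. Bateman \cite{Bat} adjoins new dependent variables, which satisfy the adjoint equations. Tonti \cite{Ton} keeps the variables but uses non-local functionals. The least squares Lagrangian $\sum F_j^2$ is local, but it usually has extremals that are not solutions. Following Bridges, Hydon and Lawson \cite{BHL}, Khavkine \cite{Kha} constructs a local Lagrangian from any conserved presymplectic current; see also Druzhkov \cite{Dru}. Here too every solution is an extremal but, as Khavkine points out, the converse may fail.

We show that for determined polynomial systems with $m\ge2$ there is no obstruction at all: \emph{every such system is represented by a polynomial Lagrangian}. The same is true of many systems with gauge freedom. For $m=1$, on the other hand, the problem reduces to the multiplier problem. Thus no analytic Lagrangian represents the heat equation, while two uncoupled heat equations are represented by a cubic one. The Lagrangians we construct vanish to high order along the solutions, and this is why they escape the classical obstructions. We know of no earlier published result of this kind for partial differential equations.

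The idea is to choose dependent variables $\phi^1,\dots,\phi^{m-1},z$ so that, on solutions, $z$ is determined by a finite jet of $\phi$. We then look for a Lagrangian that contains no derivatives of $z$. One of its Euler--Lagrange expressions is $\partial L/\partial z$, and we arrange for this to be a sum of squares that encodes the whole system. The first step is a relative of Kolchin's primitive element theorem \cite{Kol}, of Pogudin's differential Noether normalization \cite{Pog}, and of the embedding theorems of Whitney and Takens \cite{Tak}. A primitive element recovers $z$ only where a denominator is non-zero. Most of our work goes into treating all solutions at once, including the singular ones, where we do not assume that $z$ is a differentiable function of the jet of $\phi$.

In Section 2 we state the main results and deduce the polynomial theorem from two propositions. Section 3 contains examples. In Section 4 we treat scalar equations and non-degenerate Lagrangians. The two propositions are proved in Section 5, and smooth systems are treated in Section 6. The appendix contains a proof of a theorem of Brewer and Nichols that is used in Section 5.

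\section{Main Results}

Let $J^k$ be the space of $k$-jets of maps $\R^n\to\R^m$, let $\cP_k=\R[x^i,u^\alpha_I:|I|\le k]$, and let $\cP=\bigcup_k\cP_k$. A system or a Lagrangian is \emph{polynomial} if it is given by elements of $\cP$. A system without solutions is represented by $L=u^1$, so we assume throughout that \eqref{sys} has a solution.

For a polynomial system, let $\cI\subset\cP$ be the ideal of polynomials that vanish on every solution. It is a radical ideal, it is closed under total differentiation, and it contains the $F_j$. Let $X_k$ be the complex zero set of $\cI\cap\cP_k$. This is the Zariski closure of the set of $k$-jets of solutions. We put
\begin{equation}\label{defd}
d=\liminf_{k\to\infty}\ \dim X_k\Big/\binom{n+k}{n}.
\end{equation}
This is the differential dimension of \cite{Kol}, informally the number of arbitrary functions of all $n$ variables in the general solution. Only the definition \eqref{defd} will be used. We call the system \emph{determined} if $d=0$, so that overdetermined systems are included.

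We shall make changes of dependent variables of the form
\begin{equation}\label{change}
z=u^m,\qquad \phi^a=u^a-A^a(x,u^m),\quad a=1,\dots,m-1,
\end{equation}
where $A$ is a polynomial map. Such a change induces an automorphism of every $\cP_k$ and takes extremals to extremals. We write $S_k=\R[x^i,\phi^a_I:|I|\le k]$. The elements of $S_k[z]$ involve $z$ but none of its derivatives.

Let $S$ be a real polynomial ring in finitely many variables. We call an ideal $\fa\subset S[z]$ \emph{univalent} if
\begin{enumerate}
\item[(U1)] $\fa$ contains a polynomial that is monic in $z$;
\item[(U2)] some power of $z-z'$ lies in the ideal of $S[z,z']$ generated by all $g(z)$ and $g(z')$ with $g\in\fa$.
\end{enumerate}
These conditions say that forgetting $z$ is a finite and injective map on the complex zero set of $\fa$. An ideal that contains a univalent ideal is univalent. The following two propositions are proved in Section 5.

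\begin{prop}\label{elim}
Let \eqref{sys} be a polynomial system with $m\ge2d+2$. There are a real change of variables \eqref{change} and an integer $K$ such that the ideal $\fa=\cI\cap S_K[z]$ is univalent, and every smooth function on which all elements of $\fa$ vanish is a solution of \eqref{sys}.
\end{prop}

\begin{prop}\label{prim}
Let $\fa\subset S[z]$ be univalent. For every $e\ge1$ there is an integer $\mu$ such that, for $P\in S[z]$,
\[
\partial P/\partial z\in\fa^\mu\quad\text{implies}\quad P\in S+\fa^e .
\]
\end{prop}

Together they give our main result.

\begin{theorem}\label{main}
Every polynomial system \eqref{sys} with $m\ge2d+2$ is represented by a polynomial Lagrangian. In particular this holds for every determined polynomial system in $m\ge2$ dependent variables. There are infinitely many such Lagrangians that are linearly independent modulo total divergences.
\end{theorem}

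\begin{proof}
Take the variables and the ideal $\fa$ of Proposition \ref{elim}. Let $g_1,\dots,g_r$ generate $\fa$ and put $Q=\sum g_i^2$. Let $\mu\ge1$ be at least the integer that Proposition \ref{prim} gives for $e=2$. Then there is a $c\in S_K$ such that
\[
L=\int_0^z Q^\mu\,dz-c\ \in\ \fa^2 .
\]
Since $L\in\cI^2$, all first partial derivatives of $L$ lie in $\cI$, and so do their total derivatives. Hence every solution of \eqref{sys} is an extremal.

Conversely, $L$ contains no derivatives of $z$, so that
\[
E_z(L)=\partial L/\partial z=Q^\mu .
\]
On a real extremal every $g_i$ therefore vanishes, and the extremal is a solution by Proposition \ref{elim}. Finally, $Q$ is not constant, because $\fa$ is a non-zero proper ideal. The expressions $E_z(L)$ for different $\mu$ are therefore linearly independent.
\end{proof}

Write $t=x^1$. A system is in \emph{Kovalevskaya form} if it reads
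\begin{equation}\label{kov}
F^\alpha=\partial_t^{\,r_\alpha}u^\alpha-f^\alpha=0,\qquad r_\alpha\ge1,\quad \alpha=1,\dots,m,
\end{equation}
where the $f^\alpha$ depend on $x$ and on finitely many \emph{parametric} derivatives, namely the $u^\beta_I$ with fewer than $r_\beta$ differentiations in $t$. We take the $f^\alpha$ to be defined for all values of their arguments. Evolution systems have this form, and so do the systems $u^\alpha_{xy}=f^\alpha$ of \cite{Bie} after a linear change of the independent variables.

Let $s$ be the order of \eqref{kov}. Let $Y_k$ be the Euclidean space whose coordinates are $x$ and the parametric derivatives with at most $sk$ differentiations in $x^2,\dots,x^n$. Differentiating a parametric derivative once, and substituting from \eqref{kov}, raises the number of such differentiations by at most $s$. Hence there is a map
\begin{equation}\label{Psi}
\Psi_k:Y_k\to J^k,\qquad \dim Y_k=O(k^{n-1}),
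\end{equation}
that expresses the $k$-jet of any solution, or of any formal power series solution, through its parametric derivatives. It is smooth or polynomial when the $f^\alpha$ are. In the polynomial case $\dim X_k\le\dim Y_k$, so that $d=0$.

\begin{corr}\label{corkov}
Every polynomial system in Kovalevskaya form with $m\ge2$ is represented by a polynomial Lagrangian.
\end{corr}

For smooth systems we prove the following in Section 6. It solves the local problem at every jet.

\begin{theorem}\label{smooth}
Let \eqref{kov} be a $C^\infty$ system with $m\ge2$. There is an integer $k_0$ such that, for every $\rho>0$, there is a Lagrangian $L\in C^\infty(J^{k_0})$ with the following properties.
\begin{enumerate}
\item[(i)] Every extremal of $L$ is a solution of \eqref{kov}.
\item[(ii)] Every solution that satisfies $|x^i|\le\rho$ and $|u^\alpha_I|\le\rho$ on its domain, for all $|I|\le k_0$, is an extremal of $L$.
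\end{enumerate}
\end{theorem}

\section{Examples}

In the first three examples we find a differential function $Z[\phi]$ such that $z=Z[\phi]$ on all solutions. Substituting $Z$ for $z$, the system becomes equivalent to equations $w=0$, $G_j[\phi]=0$, where $w=z-Z[\phi]$. It is then represented by
\begin{equation}\label{cubic}
L=\tfrac13w^3+w\sum_jG_j^2 .
\end{equation}
Indeed $E_z(L)=w^2+\sum G_j^2$, and all first partial derivatives of $L$ vanish where $w$ and the $G_j$ do.

\begin{exam}
The system $u_{xy}=v$, $v_{xy}=u_x$ is found in \cite[Example 3.3]{Bie} to have no variational multiplier. Taking $z=v$ and $\phi=u$, we see that it is represented by
\[
L=\tfrac13(v-u_{xy})^3+(v-u_{xy})(u_{xxyy}-u_x)^2 .
\]
\end{exam}

\begin{exam}\label{heat}
Let $H=\partial_t-\Delta$ and consider $Hu=0$, $Hv=0$. Put $z=v$ and $\phi=u+tv$. Since $H\phi=Hu+tHv+v$, the system is equivalent to $v=H\phi$, $H^2\phi=0$. It is represented by
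\[
L=\tfrac13\,(v-H\phi)^3+(v-H\phi)\,(H^2\phi)^2,\qquad \phi=u+tv .
\]
\end{exam}

\begin{exam}\label{NS}
Consider the Navier--Stokes equations
\begin{equation}\label{ns}
\partial_t\mathbf u+(\mathbf u\cdot\nabla)\mathbf u+\nabla p-\nu\Delta\mathbf u=0,\qquad \nabla\cdot\mathbf u=0
\end{equation}
for $\mathbf u=(u_1,u_2,u_3)$ and $p$, as functions of $(t,x_1,x_2,x_3)$. In this example the indices $i,j$ take the values $1,2$ and are summed when repeated, and a prime denotes differentiation in $x_3$. Put
\[
a=1+x_3^2,\qquad z=u_3,\qquad q=p-a\,u_3,\qquad \phi=(u_1,u_2,q).
\]
The following expressions depend only on $x_3$ and the jet of $\phi$:
\begin{gather*}
\kappa=-\partial_iu_i,\qquad c_i=-u_i'/a,\\
b_i=-(\partial_tu_i+u_j\partial_ju_i+\partial_iq-\nu\Delta u_i)/a,\\
\beta=(\Delta q+4x_3\kappa+a\kappa'+\partial_iu_j\,\partial_ju_i+\kappa^2)/a .
\end{gather*}
On a solution, incompressibility, the first two momentum equations, and the divergence of the momentum equation give respectively
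\[
z'=\kappa,\qquad \partial_iz=c_iz+b_i,\qquad
\partial_i\partial_iz-2c_i\partial_iz+2z/a+\beta=0 .
\]
Differentiating the second relation in $x_3$ gives $c_i'z=\partial_i\kappa-c_i\kappa-b_i'$. Differentiating the third gives
\[
\partial_i\partial_i\kappa-2c_i'(c_iz+b_i)-2c_i\partial_i\kappa+2\kappa/a-4x_3z/a^2+\beta'=0 .
\]
Together these say that $x_3z=T$, where
\[
T=\frac{a^2}{4}\Big[\partial_i\partial_i\kappa-4c_i\partial_i\kappa+2\Big(c_ic_i+\frac1a\Big)\kappa
+2(c_ib_i'-c_i'b_i)+\beta'\Big].
\]
One more differentiation yields $z=Z$, with $Z=T'-x_3\kappa$.

Let $G_1,\dots,G_4$ be the left sides of \eqref{ns} evaluated at the velocity $(u_1,u_2,Z)$ and the pressure $q+aZ$. Then \eqref{cubic} is a Lagrangian of order at most six in $\mathbf u$ and $p$ whose extremals are exactly the solutions of \eqref{ns}. Multiplying it by a high power of $a$ makes it polynomial and does not affect the argument. The value $\nu=0$ is allowed.
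\end{exam}

\begin{exam}
The self-dual Yang--Mills equations on $\R^4$, for a real Lie algebra of dimension $g\ge1$, have $m=4g$ dependent variables $A_0,\dots,A_3$. They can be solved for $\partial_0A_1,\partial_0A_2,\partial_0A_3$. The $k$-jet of a solution is thus a polynomial function of the $k$-jet of $A_0$ and of $O(k^3)$ further derivatives. Hence $d\le g$, and Theorem \ref{main} applies. It applies in the same way to the equation $dB=*\,dB$ for a $2$-form on six-dimensional Minkowski space, where $m=15$ and $d\le5$.
\end{exam}

\section{Scalar Equations and Non-Degenerate Lagrangians}

In this section we determine how the multiplier problem sits inside the general problem. \emph{Analytic} means real analytic on the whole of some $J^k$. An analytic $m$-tuple $G=(G_\alpha)$ of order exactly $r\ge1$ is \emph{non-degenerate} if the determinant of its symbol
\[
\sum_{|I|=r}\frac{\partial G_\alpha}{\partial u^\beta_I}\,\xi^I
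\]
does not vanish identically as a function of the jet and of $\xi\in\R^n$. For $m=1$ this condition is automatic.

\begin{theorem}\label{mult}
Let \eqref{kov} be an analytic system of order $s$, and let $L$ be an analytic Lagrangian of any order.

\smallskip\noindent
1) Suppose that $F$ and $E(L)$ are non-degenerate and that $L$ represents \eqref{kov}. Then $E_\alpha(L)=\sum_\beta M_{\alpha\beta}F^\beta$, where $M$ is analytic on $J^s$ and is invertible at the $s$-jet of some solution.

\smallskip\noindent
2) If $m=1$, then $L$ represents \eqref{kov} if and only if $E(L)=MF$, where $M$ is as in 1) and every solution of $M=0$ is a solution of $F=0$.
\end{theorem}

The proof uses the following lemma, which we prove after the theorem.

\begin{lemma}\label{many}
Let $G$ be either $F$ or $E(L)$, and suppose that $G$ is non-degenerate of order $r$. The zero set of $G$ in $J^r$ has a non-empty relatively open subset $\Gamma_G$ that consists of jets of solutions of $G=0$ and projects onto an open subset of $J^{r-1}$. At every point of $\Gamma_G$ the symbol of $G$ is invertible for some $\xi$.
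\end{lemma}

\begin{proof}[Proof of Theorem \ref{mult}]
Suppose that $L$ represents \eqref{kov}, and let $G=E(L)$ have order $r\ge0$. Since not every function is a solution, $G\not\equiv0$. If $r<s$, then $G$ vanishes on the projection of $\Gamma_F$ to $J^{s-1}$, which is open, and so $G\equiv0$. Hence $r\ge s\ge1$, and $G$ is non-degenerate also in case 2). If $r>s$, then $F$ vanishes on the open projection of $\Gamma_G$ to $J^{r-1}$, which is impossible. Thus $r=s$.

Replace the coordinates $\partial_t^{r_\alpha}u^\alpha$ on $J^s$ by the $F^\alpha$. In these global analytic coordinates $\{F=0\}$ is a linear subspace. Since $G$ vanishes on its open subset $\Gamma_F$, it vanishes on all of it. Taylor's formula with integral remainder gives $G=MF$ with $M$ analytic. On $\Gamma_G$ we have $F=0$, so there the symbol of $G$ is $M$ times the symbol of $F$. Hence $M$ is invertible on $\Gamma_G$. This proves 1).

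Let $m=1$ and $E(L)=MF$. Every solution of $M=0$ is an extremal, so the condition in 2) is necessary. Conversely, assume the condition. If $F\ne0$ somewhere along an extremal, then $M=0$ near that point, and hence $F=0$ there, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{many}]
It suffices to find one zero of $G$ at which the symbol is invertible for some $\xi$. For then we can make a linear change of the independent variables so that $\xi=dt$, solve $G=0$ for $\partial_t^ru$ near that point, and apply the Cauchy--Kovalevskaya theorem with polynomial data.

For $G=F$ the symbol does not depend on the coordinates $\partial_t^{r_\alpha}u^\alpha$, and these can be adjusted to make $F=0$.

For $G=E(L)$, choose a point and linear coordinates $t=x^1,x^2,\dots,x^n$ such that the symbol is invertible at $\xi=dt$. We use the known fact (cf.\ \cite{AD80}) that $G$ is affine in the variables $\partial_t^ru^\beta$. To see this, write $G^I_{\alpha\beta}=\partial G_\alpha/\partial u^\beta_I$. The linearization of an Euler--Lagrange expression is self-adjoint \cite[Chapter 5]{Olv}:
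\[
\sum_IG^I_{\alpha\beta}D_I=\sum_I(-1)^{|I|}D_I\circ G^I_{\beta\alpha}.
\]
Comparing the coefficients of $D_t^{r-1}$ shows that
\[
r\,D_tG^{t^r}_{\beta\alpha}+\sum_{i>1}D_iG^{t^{r-1}x^i}_{\beta\alpha}
\]
has order at most $r$. The variable $\partial_t^{r+1}u^\gamma$ can occur only in the first term, so $G^{t^r}_{\beta\alpha}$ is independent of $\partial_t^ru^\gamma$. We can therefore reach a zero of $G$ by changing only the variables $\partial_t^ru^\beta$, and this does not change the symbol at $dt$.
\end{proof}

The next corollary shows that the hypothesis $m\ge2$ in Corollary \ref{corkov} cannot be dropped. It should be compared with Example \ref{heat}.

\begin{corr}
No analytic Lagrangian represents an analytic scalar evolution equation $u_t=f$, where $f$ contains no derivatives in $t$.
\end{corr}

\begin{proof}
Otherwise $E(L)=M(u_t-f)$, where $M$ is not identically zero along some solution. Along that solution the linearization of $E(L)$ is $M\partial_t$ plus an operator without $t$-derivatives. Its adjoint is $-M\partial_t$ plus such an operator. Self-adjointness gives $M=0$ along the solution, a contradiction.
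\end{proof}

\section{Univalent Ideals and the Elimination of One Dependent Variable}

We now prove Propositions \ref{elim} and \ref{prim}. Both proofs use the following observation.

\begin{lemma}\label{fibre}
Let $\fa\subset S[z]$ be univalent, and let the field $\kappa$ be an $S$-algebra. Then every non-zero reduced quotient of $\kappa[z]/\fa\kappa[z]$ is equal to $\kappa$.
\end{lemma}

\begin{proof}
By (U1) such a quotient is $\kappa[z]/(g)$, with $g$ non-constant and square-free. By (U2), $g$ has only one root in an algebraic closure of $\kappa$. Since the characteristic is zero, $g$ is linear.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prim}]
Suppose that the proposition fails. Since $S[z]$ is Noetherian, there is an ideal $\fa$ that is maximal among the univalent ideals for which it fails. This ideal is proper. It is also radical, because $\fa$ contains a power of $\sqrt\fa$, so that the statement for $\sqrt\fa$ implies the statement for $\fa$.

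Put $\fb=\fa\cap S$ and let $\fp$ be a minimal prime over $\fb$. Then $\kappa=(S/\fb)_\fp$ is a field, and $(S[z]/\fa)_\fp=\kappa$ by Lemma \ref{fibre}. Hence there are $g,h\in S$ with
\[
h\notin\fb,\qquad hz-g\in\fa .
\]
Let $S'=S[1/h]$ and $\zeta=g/h$. The ideal $\fa S'[z]$ is generated by $\fb$ and $z-\zeta$.

Fix $e\ge1$ and consider the $S$-module
\[
W=\{P\in S[z]:\partial P/\partial z\in\fa^e\}\ \supset\ S+\fa^{e+1}.
\]
Integration from $\zeta$ to $z$ maps $\fb^i(z-\zeta)^{e-i}S'[z]$ into $\fb^i(z-\zeta)^{e-i+1}S'[z]$. So for $P\in W$ we have $P-P(\zeta)\in\fa^{e+1}S'[z]$, and therefore $h^rP\in S+\fa^{e+1}$ for some $r$. By (U1) the $S$-module $S[z]/\fa^{e+1}$ is finitely generated, and so is its submodule $W/\fa^{e+1}$. Thus one $r$ serves for all $P\in W$. The Artin--Rees lemma, applied to these two modules and the ideal $(h)$, gives an integer $q$ with
\begin{equation}\label{AR}
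W\cap\big(h^qS[z]+\fa^{e+1}\big)\ \subset\ h^rW+\fa^{e+1}\ \subset\ S+\fa^{e+1}.
\end{equation}

The univalent ideal $\fa_1=\fa+(h)$ is strictly larger than $\fa$, so the proposition holds for it. Choose $\mu\ge e$ such that $\partial P/\partial z\in\fa_1^\mu$ implies $P\in S+\fa_1^{q+e+1}$. If $\partial P/\partial z\in\fa^\mu$, there is then a $c\in S$ with
\[
P-c\in\fa_1^{q+e+1}\subset h^qS[z]+\fa^{e+1}.
\]
Since also $P-c\in W$, \eqref{AR} gives $P\in S+\fa^e$. This contradicts the choice of $\fa$.
\end{proof}

We turn to Proposition \ref{elim}, and begin with some notation that is used again in Section 6. Fix $k$ and put
\[
N=(m-1)\binom{n+k}{n}.
\]
Let $\cA$ be the vector space of polynomial maps $A:\C^n\times\C\to\C^{m-1}$ of degree at most $k$ in $x$ and at most $2k+1$ in $z$. For a complex $k$-jet $p$, let $x(p)$ and $z(p)$ be its coordinates $x$ and $u^m$. Let $\Phi_A(p)\in\C^N$ be the list of the values at $p$ of the $\phi^a_I$, $|I|\le k$, defined by \eqref{change}. It is an affine function of $A$.

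For $\eta\in\C^N$, let $b_{p,\eta}(x)$ be the polynomial map of degree at most $k$ whose derivatives at $x(p)$ are given by $\eta$. If the polynomial $\psi(z)$ is congruent to a constant $c$ modulo $(z-z(p))^{k+1}$, then $\psi(u^m)$ has the same $k$-jet at $p$ as $c$. It follows that, if $z(p)\ne0$,
\begin{equation}\label{pert1}
A'=b_{p,\eta}(x)\Big[1-\Big(1-\frac z{z(p)}\Big)^{k+1}\Big]
\quad\text{gives}\quad\Phi_{A+A'}(p)=\Phi_A(p)-\eta .
\end{equation}
Let $\chi(v)$ be the polynomial of degree at most $2k+1$ that is congruent to $0$ modulo $v^{k+1}$ and to $1$ modulo $(v-1)^{k+1}$. If $z(p)\ne z(q)$, then in the same way
\begin{equation}\label{pert2}
A'=b_{p,\eta}(x)\,\chi\Big(\frac{z-z(q)}{z(p)-z(q)}\Big)
\quad\text{gives}\quad
\begin{cases}\Phi_{A+A'}(p)=\Phi_A(p)-\eta,\\ \Phi_{A+A'}(q)=\Phi_A(q).\end{cases}
\end{equation}
In both cases $A'\in\cA$. The base points $x(p)$ and $x(q)$ need not be equal.

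\begin{lemma}\label{generic}
If $N>2\dim X_k$, there is a real $A\in\cA$ for which the ideal $\fa_k=\cI\cap S_k[z]$ is univalent.
\end{lemma}

\begin{proof}
Let $\Sigma_1$ be the set of $A$ such that $\Phi_A(p)=0$ for some $p\in X_k$. Let $\Sigma_2$ be the set of $A$ such that $\Phi_A(p)=\Phi_A(q)$ for some $p,q\in X_k$ with $z(p)\ne z(q)$. For a fixed $p$, or a fixed pair $(p,q)$, the condition on $A$ defines an affine subspace of codimension $N$. This is seen by adding $b_{p,\eta}$ to $A$ in the first case, and from \eqref{pert2} in the second. Hence $\Sigma_1\cup\Sigma_2$ is a constructible set of dimension at most
\[
2\dim X_k+\dim\cA-N<\dim\cA .
\]
Choose a real $A$ outside its Zariski closure.

The complex zero set $V$ of $\fa_k$ is the Zariski closure of the image of $X_k$ under $p\mapsto(z(p),x(p),\Phi_A(p))$. The image is constructible, so $V$ is also its closure in the usual topology. We write the points of $V$ as $(z,\sigma)$ with $\sigma\in\C^{n+N}$.

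We claim that $z$ is bounded on every part of $V$ where $\sigma$ is bounded. Otherwise there are $p_j\in X_k$ with $x(p_j)$ and $\Phi_A(p_j)$ bounded and $z(p_j)\to\infty$. Apply \eqref{pert1} with $\eta=\Phi_A(p_j)$. The resulting $A_j'$ tend to zero, and $A+A'_j\in\Sigma_1$. This contradicts the choice of $A$. So the closure of $V$ in $\mathbf P^1\times\C^{n+N}$, which is the same in the usual and Zariski topologies, does not meet $z=\infty$. By the Nullstellensatz in the chart $v=1/z$, there is a polynomial $g(v,\sigma)$ with $g(0,\sigma)=1$ that vanishes on this closure. For $e>\deg_vg$, the polynomial $z^eg(1/z,\sigma)$ is monic in $z$ and vanishes on $V$. A power of it lies in $\fa_k\otimes\C$. Taking real parts of the coefficients gives (U1).

Next suppose that $(z,\sigma)$ and $(z',\sigma)$ lie in $V$ and that $z\ne z'$. Approximate these points by the images of $p_j,q_j\in X_k$, and apply \eqref{pert2} with $\eta=\Phi_A(p_j)-\Phi_A(q_j)$. This tends to zero, while $z(p_j)-z(q_j)$ tends to $z-z'\neq0$. So $A'_j\to0$ and $A+A'_j\in\Sigma_2$, again a contradiction. The Nullstellensatz now gives (U2).
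\end{proof}

Fix $A$ as in Lemma \ref{generic}. The lemma controls $z$ in terms of the jet of $\phi$, and we must next control the derivatives of $z$. Integrality alone does not pass to derivatives, as the relation $z^2=\phi$ shows. The appropriate notion is seminormality.

A subring $R$ of a commutative ring $T$ is \emph{seminormal in $T$} if it contains every $f\in T$ such that $f^j\in R$ for all large $j$. This property is preserved by intersections and by inverse images under ring homomorphisms. We use the following theorem of Brewer and Nichols \cite{BN}; a proof is given in the appendix.

\begin{lemma}\label{BN}
If $R$ is seminormal in $T$, then $R[[y_1,\dots,y_n]]$ is seminormal in $T[[y_1,\dots,y_n]]$.
\end{lemma}

Let $\cR=\cP/\cI$, and let $B\subset\cR$ be the image of $S_\infty=\bigcup_jS_j$. The total derivatives act on $\cR$ and preserve $B$.

\begin{lemma}\label{integral}
The ring $\cR$ is integral over $B$.
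\end{lemma}

\begin{proof}
Let $B^+$ be the smallest subring of $\cR$ that contains $B$ and is seminormal in $\cR$. The integral closure of $B$ in $\cR$ is seminormal in $\cR$, so $B^+$ is integral over $B$. We show that $B^+=\cR$.

We first prove that $z\in B^+$, by the conductor argument of Traverso \cite{Tra}. Put $T=S_k[z]/\fa_k\subset\cR$ and $R=B^+\cap T$. Then $R$ contains the image of $S_k$ and is seminormal in $T$, and $T$ is a finite $R$-module by (U1). The conductor $\fc=\{c\in T:cT\subset R\}$ is an ideal of both rings. It is radical in $T$: if $c^r\in\fc$ and $f\in T$, then $(cf)^j\in R$ for all $j\ge r$, and so $cf\in R$.

Suppose that $R\ne T$, and let $\fp$ be a prime of $R$ that is minimal over $\fc$. Then $\kappa=(R/\fc)_\fp$ is a field, and $(T/\fc)_\fp$ is a non-zero reduced quotient of $\kappa[z]/\fa_k\kappa[z]$. By Lemma \ref{fibre}, $(T/R)_\fp=0$. This is impossible, because $\fp$ contains the annihilator $\fc$ of the finite module $T/R$. Hence $R=T$ and $z\in B^+$.

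Now consider the Taylor homomorphism
\[
\tau:\cR\to\cR[[y_1,\dots,y_n]],\qquad \tau(f)=\sum_I D_If\,\frac{y^I}{I!}.
\]
The ring $\tau^{-1}(B^+[[y]])$ contains $B$, and it is seminormal in $\cR$ by Lemma \ref{BN}. It therefore contains $B^+$, and in particular $z$. This means that every $z_I$ lies in $B^+$, so $B^+=\cR$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{elim}]
Since $m-1>2d$, there is a $k$ with $N>2\dim X_k$. Choose $A$ by Lemma \ref{generic}. Let $\cI'\subset\cP$ be the ideal generated by the elements of $\cI\cap S_\infty[z]$ and all their total derivatives. We claim that $\cI\subset\sqrt{\cI'}$.

It suffices to show that every homomorphism $\epsilon$ from $\cP$ to an algebraically closed field $\mathbf K$ that annihilates $\cI'$ also annihilates $\cI$. The restriction of $\epsilon$ to $S_\infty$ factors through $B$. By Lemma \ref{integral} it extends to $\cR$. We obtain a homomorphism $\epsilon':\cP\to\mathbf K$ that annihilates $\cI$ and agrees with $\epsilon$ on $S_\infty$.

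Define homomorphisms $\hat\epsilon,\hat\epsilon':\cP\to\mathbf K[[y]]$ by $\hat\epsilon(f)=\sum_I\epsilon(D_If)y^I/I!$, and likewise for $\epsilon'$. They agree on $S_k$, and both annihilate $\fa_k$. By (U2), $\hat\epsilon(z)-\hat\epsilon'(z)$ is nilpotent, and hence zero. So $\epsilon(z_I)=\epsilon'(z_I)$ for all $I$. Thus $\epsilon=\epsilon'$, which proves the claim.

It follows that a power of each $F_j$ is a finite combination of total derivatives of elements of $\cI\cap S_\infty[z]$. Choose $K\ge k$ so that all of these elements lie in $\fa=\cI\cap S_K[z]$. A smooth function on which $\fa$ vanishes is then a solution of \eqref{sys}. The ideal $\fa$ is univalent because it contains $\fa_k$.
\end{proof}

\section{Smooth Systems}

In this section we prove Theorem \ref{smooth}. Proposition \ref{prim} is replaced by the following elementary lemma.

\begin{lemma}\label{flat}
Let $V\subset\R\times\R^r$ be a compact set on which the projection $(z,\sigma)\mapsto\sigma$ is injective. There is a smooth function $L(z,\sigma)$ that vanishes to infinite order on $V$ and satisfies $\partial L/\partial z>0$ off $V$.
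\end{lemma}

\begin{proof}
Let $\lambda(v)=e^{-1/v}$ for $v>0$ and $\lambda(v)=0$ for $v\le0$. Let $(z_0,\sigma_0)\notin V$. One of the two closed half-lines from this point in the $z$-direction misses $V$.

If it is the half-line $z\ge z_0$, then by compactness there are $c<z_0$ and a closed ball $U$ about $\sigma_0$ such that $[c,\infty)\times U$ misses $V$. We then take the function $\beta(\sigma)\lambda(z-c)$, where $\beta\ge0$ is smooth, supported in $U$, and positive at $\sigma_0$. In the other case we take $-\beta(\sigma)\lambda(c-z)$ with $c>z_0$.

In either case the function vanishes near $V$ and has bounded derivatives of all orders. Its $z$-derivative is non-negative everywhere and positive on a neighborhood of $(z_0,\sigma_0)$. Countably many of these neighborhoods cover the complement of $V$. Add the corresponding functions with positive weights that decrease fast enough for convergence in every $C^j$ norm.
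\end{proof}

By \eqref{Psi} and $m\ge2$ we can fix $k$ with $N>2\dim Y_k$, in the notation of Section 5. We regard $z$ and $\Phi_A$ as functions on $Y_k$ by composing with $\Psi_k$, and we put
\[
\theta=(2k+1)N+1 .
\]
Lemma \ref{generic} is replaced by a H\"older estimate. Its proof follows the Borel--Cantelli method of Hunt and Kaloshin \cite{HK}.

\begin{lemma}\label{holder}
For every closed cube $\Omega\subset Y_k$ there are a real $A\in\cA$ and a constant $C$ such that
\begin{equation}\label{hold}
|z(p)-z(q)|^\theta\le C\,|\Phi_A(p)-\Phi_A(q)|,\qquad p,q\in\Omega .
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ range over a ball in the space of real elements of $\cA$. The functions $z$ and $\Phi_A$ are Lipschitz on $\Omega$, uniformly in $A$. For small $\delta>0$ put $\varepsilon=\delta^\theta$. Let $\Sigma(\delta)$ be the set of $A$ for which some $p,q\in\Omega$ satisfy
\[
|z(p)-z(q)|\ge\delta,\qquad |\Phi_A(p)-\Phi_A(q)|\le\varepsilon .
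\]
Choose an $\varepsilon$-dense subset of $\Omega\times\Omega$ with $O(\varepsilon^{-2\dim Y_k})$ elements. If $A\in\Sigma(\delta)$, then some pair in this subset satisfies $|z(p)-z(q)|\ge\delta/2$ and $|\Phi_A(p)-\Phi_A(q)|\le C_1\varepsilon$, with $C_1$ independent of $A$ and $\delta$.

Fix a pair with $|z(p)-z(q)|\ge\delta/2$. By \eqref{pert2}, the linear part of the affine map $A\mapsto\Phi_A(p)-\Phi_A(q)\in\R^N$ has a right inverse of norm $O(\delta^{-2k-1})$. The set of $A$ in the ball that satisfy the second inequality therefore has measure $O\big((\varepsilon\delta^{-2k-1})^N\big)$. Summing over the pairs, the measure of $\Sigma(\delta)$ is
\[
O\big(\varepsilon^{N-2\dim Y_k}\,\delta^{-(2k+1)N}\big)=O(\delta).
\]
Hence almost every $A$ lies in only finitely many of the sets $\Sigma(2^{-j})$. Since $z$ is bounded on $\Omega$, such an $A$ satisfies \eqref{hold}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
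Put $K=k+s\theta$ and $k_0=s(K+1)$. Neither depends on $\rho$, and the coordinates of $Y_K$ are derivatives of order at most $k_0$. Apply Lemma \ref{holder} to the cube $\Omega\subset Y_k$ on which all coordinates are at most $\rho+1$ in absolute value, and make the change of variables \eqref{change}. Let $\Omega'\subset Y_K$ be the cube on which all coordinates are at most $\rho$ in absolute value. Let $V$ be the set of values of $(z,x,\phi^a_I)_{|I|\le K}$ on $\Psi_K(\Omega')$.

The set $V$ is compact, and by \eqref{hold} the coordinate $z$ is determined on $V$ by the other coordinates. Let $L(z,x,\phi^a_I)$ be given by Lemma \ref{flat}. A solution that satisfies the bounds in (ii) takes its values $(z,x,\phi^a_I)$ in $V$, where $L$ vanishes to infinite order. It is therefore an extremal.

To prove (i), let $u=(\phi,z)$ be an extremal. Since $E_z(L)=\partial L/\partial z$, its values $(z,x,\phi^a_I)$ lie in $V$. For every $x$ in the domain of $u$, choose a point $p(x)\in\Omega'$ that gives these values. Fix $x_0$. The parametric derivatives of a formal solution of \eqref{kov} can be prescribed freely. So by Borel's lemma there is a smooth function $\tilde u=(\tilde\phi,\tilde z)$ whose Taylor series at $x_0$ is a formal solution with the parametric derivatives $p(x_0)$. In particular, $\phi$ and $\tilde\phi$ have the same $K$-jet at $x_0$.

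Let $q(x)\in Y_k$ be given by the parametric derivatives of $\tilde u$ at $x$. For $x$ near $x_0$ we have $q(x)\in\Omega$. Since $\tilde u$ is a formal solution at $x_0$, the map $\Psi_k(q(x))$ agrees with the $k$-jet of $\tilde u$ at $x$ up to an error that is flat at $x_0$. Apply \eqref{hold} to $q(x)$ and to the projection of $p(x)$ to $Y_k$. We obtain
\begin{align*}
|z(x)-\tilde z(x)|^\theta&\le C\sum_{|I|\le k}|\phi_I(x)-\tilde\phi_I(x)|+O(|x-x_0|^\infty)\\
&=O(|x-x_0|^{s\theta+1}).
\end{align*}
Hence $z-\tilde z=o(|x-x_0|^s)$, and $u$ and $\tilde u$ have the same $s$-jet at $x_0$. Therefore $u$ satisfies \eqref{kov} at $x_0$.
\end{proof}

\section{Concluding Remarks}

For determined polynomial systems in two or more dependent variables, being the set of extremals of a local action is no restriction at all. By Theorem \ref{mult}, the classical obstructions come from the further requirement that the Lagrangian be non-degenerate.

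Our Lagrangians do not have the usual benefits of a non-degenerate one. They vanish to at least second order along solutions, so their presymplectic current and their Noether currents are trivial. The solutions are stationary points of the action, and we do not claim that they are minima. The construction generally introduces explicit dependence on $x$, and it uses the fact that solutions are real.

Three questions remain open. Is every translation-invariant determined polynomial system with $m\ge2$ represented by a translation-invariant Lagrangian? (In Example \ref{NS} only one of the four translations is lost.) Does Theorem \ref{main} hold for complex solutions? Can the hypothesis $m\ge2d+2$, which comes from the count of double points in Lemma \ref{generic}, be weakened to $m\ge d+2$?

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{BN}]
By induction it suffices to treat one variable $y$. It also suffices to prove that $f\in R[[y]]$ whenever $f\in T[[y]]$ satisfies
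\begin{equation}\tag{A.1}\label{A1}
f^j\in R[[y]]\quad\text{for all }j\ge2 .
\end{equation}
Indeed, if $f^j\in R[[y]]$ for all $j>r\ge1$, then $f^r$ satisfies \eqref{A1}, and we can lower $r$.

Let $f=\sum a_iy^i$ satisfy \eqref{A1}. Then $a_0\in R$ by seminormality. Put $R_i=R[a_1,\dots,a_i]$. We show by induction that $a_0R_i\subset R$. This is clear for $i=0$. Assume it for $i-1$, and let $h=f-\sum_{j<i}a_jy^j$. For $c\in R_{i-1}$ and $j\ge0$, the series $a_0cf^2h^j$ is a combination of $f^2,f^3,\dots,f^{j+2}$ with coefficients in $a_0R_{i-1}[y]\subset R[y]$. It therefore lies in $R[[y]]$. Its coefficient of $y^{ij}$ is $a_0^3c\,a_i^j$. Hence $a_0^3R_i\subset R$. For $c\in R_i$ we now have $(a_0c)^j\in R$ for all $j\ge3$, and so $a_0c\in R$. This completes the induction.

In particular $a_0f\in R[[y]]$. By the binomial theorem $f-a_0$ satisfies \eqref{A1}, and hence so does $(f-a_0)/y$. Its constant term $a_1$ therefore lies in $R$. Repeating the argument shows that every $a_i$ lies in $R$.
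\end{proof}

\end{document}
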